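\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Large deviations of the spectral radius\\ for non Gaussian matrices with independent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho(A)$ be the spectral radius of a real $n\times n$ matrix with i.i.d.\ centered entries of variance $1/n$. We determine the probability that $\rho(A)\ge r$, for fixed $r>1$. If the entries are sharp sub-Gaussian, for instance random signs, this probability is $e^{-nI(r)+o(n)}$ with $I(r)=\frac12(r^2-1)-\log r$, as for Gaussian entries. For any other sub-Gaussian law this holds when $r$ is close to $1$ and fails when $r$ is large. For sharp sub-Gaussian laws satisfying Doeblin's condition we obtain an exact equivalent. It differs from the Gaussian one by the factor $\exp(\frac38\kappa(r^2-1)^2)$, where $\kappa$ is the fourth cumulant. The proof treats the eigenvalue equation by a Kac-Rice formula, which is evaluated through Nummelin's splitting and a local Edgeworth expansion.
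\end{abstract}

\tableofcontents
\parindent 0pt
\parskip 4pt

\section{Introduction}

\quad\textbf{The setting.} Let $\xi$ be a real random variable with $\E\xi=0$ and $\E\xi^2=1$, let $\xi_{ij}$ be independent copies of it, and put
\[
A=\frac1{\sqrt n}(\xi_{ij})_{1\le i,j\le n},\qquad \rho(A)=\max\{|\lambda|:\lambda\text{ is an eigenvalue of }A\}.
\]
It is known that $\rho(A)\to1$ in probability. This goes back to Geman \cite{Ge} and to Bai and Yin \cite{BY} under moment assumptions, and was proved in general by Bordenave, Chafa\"\i\ and Garc\'\i a-Zelada \cite{BCG}. We ask how unlikely it is that $\rho(A)\ge r$ for a fixed $r>1$. The answer involves
\[
I(r)=\frac{r^2-1}2-\log r .
\]

\quad\textbf{The Gaussian case and the symmetric case.} For Gaussian entries the eigenvalue densities are explicit and lead to the rate $I(r)$: see Edelman, Kostlan and Shub \cite{EKS} for the density of the real eigenvalues and Xu and Zeng \cite{XZ} for the large deviations. For general entries, the probability in question is smaller than any power of $n$ (Alt, Erd\H os and Kr\"uger \cite{AEK}), and the typical fluctuations of $\rho(A)$ are universal (Cipolloni, Erd\H os and Xu \cite{CEX}). To our knowledge the exponential rate has not been determined outside the Gaussian case.

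The corresponding problem for symmetric matrices is well understood. Guionnet and Husson \cite{GH} introduced the class of sharp sub-Gaussian laws and showed that, in this class, the largest eigenvalue has the Gaussian rate function. Augeri, Guionnet and Husson \cite{AGH} and Cook, Ducatez and Guionnet \cite{CDG} treated other sub-Gaussian laws, for which universality holds only near the edge. These works tilt the law by spherical integrals, which detect the largest eigenvalue because it maximizes a quadratic form. The spectral radius of a non normal matrix has no such description.

\quad\textbf{Logarithmic asymptotics.} Our first result, Theorem \ref{LOG}, is the non symmetric counterpart of this picture. Among sub-Gaussian laws, the relation
\begin{equation}\label{ldp}
\lim_{n\to\infty}\frac1n\log\P(\rho(A)\ge r)=-I(r)
\end{equation}
holds for all $r>1$ if and only if the law is sharp sub-Gaussian, and it always holds for $r$ close to $1$. No regularity is assumed, so matrices of random signs are covered. The lower bound needs only a finite variance.

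\quad\textbf{Exact asymptotics.} If the law is sharp sub-Gaussian and satisfies Doeblin's condition, we prove in Theorem \ref{EXACT} that
\begin{equation}\label{exact}
\P(\rho(A)\ge r)\sim \exp\Big(\frac38\,\kappa\,(r^2-1)^2\Big)\,\frac{e^{-nI(r)}}{(r^2-1)\sqrt{\pi n}},\qquad \kappa=\E\xi^4-3 .
\end{equation}
Thus the rate and the power of $n$ are universal, while the constant is not.

\quad\textbf{The method.} Our starting point is the idea of Bally, Caramellino and Poly \cite{BCP}. They use Nummelin's splitting to extract a smooth component from the terms of a weighted sum. An Edgeworth expansion can then be tested against approximations of a Dirac mass, and this makes the Kac-Rice formula usable for non Gaussian coefficients. In \cite{BCP2} the same approach reveals a fourth moment correction for the zeros of trigonometric polynomials.

We apply this idea to the system $Ax=zx$, with unknown $(z,x)$, as was done for Gaussian entries in \cite{EKS}. For fixed $x$ the $n$ equations are independent, and each prescribes the value of a weighted sum of copies of $\xi$. The Kac-Rice integrand is therefore a product of $n$ densities and a Jacobian. Each density has an Edgeworth correction of order $1/n$, and together they produce the constant in (\ref{exact}).

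Two more ingredients are needed. First, we keep the sign of the Jacobian, as in computations of Euler characteristics \cite{AT}. Since the rows are independent, its expectation is the determinant of a deterministic matrix. Second, we replace the Dirac mass by a Gaussian kernel of fixed width. This gives two inequalities which are sharp on the exponential scale and hold for discrete laws. They prove (\ref{ldp}), and they also discard the localized eigenvectors, for which no Edgeworth expansion is available. Non Gaussian Kac-Rice formulas in high dimension were recently studied, on the exponential scale, for spin glasses \cite{CLS,Ki,KM}. We do not use those results.

\section{Notation and main results}\label{main}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert-Schmidt norm and $*$ for transposition. The letter $G$ denotes a standard Gaussian vector, independent of the other variables, whose dimension is clear from the context. The density of $\eps G$ is $\phi_\eps$, and $\phi=\phi_1$. Constants $C,c>0$ do not depend on $n$ and may change from line to line. Estimates are stated for $n$ large enough.

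\subsection{Tail conditions and Nummelin's splitting}

Let $\Lambda(t)=\log\E e^{t\xi}$ and $\sigma^2=\sup_{t\ne0}2\Lambda(t)/t^2\ge1$. The law of $\xi$ is \emph{sub-Gaussian} if $\sigma<\infty$ and \emph{sharp sub-Gaussian} if $\sigma=1$. In the second case, Taylor's formula at $0$ forces $\E\xi^3=0$ and $\kappa=\E\xi^4-3\le0$.

The law satisfies \emph{Doeblin's condition} if it dominates a positive multiple of the Lebesgue measure on some interval. We may then construct the entries as
\begin{equation}\label{split}
\xi_{ij}=\chi_{ij}V_{ij}+(1-\chi_{ij})W_{ij}.
\end{equation}
Here all the variables on the right are independent, with laws not depending on $(i,j)$. The $\chi_{ij}$ are Bernoulli variables of parameter $\mathfrak p\in(0,1)$, and the $V_{ij}$ have a smooth density with compact support (see \cite[Section 2.1]{BCP}). The law of $W_{ij}$ may have atoms.

\subsection{Main results}

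\begin{theorem}\label{LOG}
Let $\E\xi=0$ and $\E\xi^2=1$.

\textbf{A.} For every $r>1$,
\[
\liminf_{n\to\infty}\frac1n\log\P(A\text{ has a real eigenvalue larger than }r)\ge-I(r).
\]
\textbf{B.} If $\xi$ is sharp sub-Gaussian, then (\ref{ldp}) holds for every $r>1$.

\textbf{C.} If $1<\sigma<\infty$, then (\ref{ldp}) holds for $1<r\le r_0$, where $r_0>1$ depends only on $\sigma$. For all sufficiently large $r$ one has instead $\liminf_n\frac1n\log\P(\rho(A)\ge r)>-I(r)$.
\end{theorem}

\begin{theorem}\label{EXACT}
Suppose that $\xi$ is sharp sub-Gaussian and satisfies Doeblin's condition. Then (\ref{exact}) holds for every $r>1$. Moreover, conditionally on $\rho(A)\ge r$, with probability tending to one $A$ has exactly one eigenvalue of modulus at least $r$. This eigenvalue is real, and each of its two signs has limiting probability $1/2$.
\end{theorem}

\begin{remark}
Our results concern real entries and the upper tail. We do not identify the rate for $\sigma>1$ and $r>r_0$, and we do not prove (\ref{exact}) for purely atomic laws.
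\end{remark}

Theorem \ref{LOG} is proved in Section \ref{smooth} and Theorem \ref{EXACT} in Section \ref{singular}.

\section{Examples}

\subsection{Some classical laws}

A symmetric law with $\E\xi^{2j}\le(2j-1)!!$ for all $j$ is sharp sub-Gaussian. This applies to random signs, so (\ref{ldp}) holds for them. More generally, let $\xi$ take each of the values $\pm s^{-1/2}$ with probability $s/2$, and the value $0$ otherwise. The criterion applies if $s\ge1/3$, while $\kappa>0$ if $s<1/3$. Hence (\ref{ldp}) holds for all $r>1$ exactly when $s\ge1/3$.

The uniform law on $[-\sqrt3,\sqrt3]$ satisfies the hypotheses of Theorem \ref{EXACT} with $\kappa=-6/5$. The ratio of $\P(\rho(A)\ge r)$ to its Gaussian value therefore tends to $\exp(-\frac9{20}(r^2-1)^2)$. If $\xi$ is a standard Gaussian with probability $s>0$ and a random sign otherwise, the limit is $\exp(-\frac34(1-s)(r^2-1)^2)$.

\subsection{Stability of a large linear system}

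In May's model \cite{May} one considers the equation $\dot X=(A-r\,\Id)X$. For $r>1$ the origin is typically asymptotically stable. It fails to be so when some eigenvalue of $A$ has real part at least $r$. This event lies between the event in Theorem \ref{LOG}\,\textbf{A} and $\{\rho(A)\ge r\}$. So its probability is $e^{-nI(r)+o(n)}$ for every sharp sub-Gaussian law. Under Doeblin's condition it is equivalent to one half of the right hand side of (\ref{exact}).

\section{Smooth kernels and logarithmic asymptotics}\label{smooth}

\subsection{The lower bound}

\textbf{Proof of Theorem \ref{LOG}\,A.} It suffices to bound $\P(\det(r-A)<0)$ from below. Fix $\eps\in(0,1)$ and $K\ge1$, and set $z=r(1+2\eps^2)$, $s^2=1+\eps^2$ and
\[
\mathcal U=\{x\in\R^n:n-1\le|x|^2\le n,\ \max_i|x_i|\le K\},\qquad Z=\int_{\mathcal U}\phi_\eps(Ax-zx)\,dx .
\]

\textbf{Step 1 (A deterministic bound).} Let $s_1,\dots,s_n$ be the singular values of $z-A$ and let $\eta=\eps^{3/2}$. On $\mathcal U$ we have $1\le \exp(\eta^2(n-|x|^2)/2\eps^2)$. Inserting this factor and integrating over $\R^n$ gives
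\[
Z\le e^{n\eps/2}\prod_i(s_i^2+\eta^2)^{-1/2}.
\]
On the other hand, by the Cauchy-Schwarz inequality,
\[
|\det(r-A)|\le\prod_i(s_i+z-r)\le\Big(1+\frac{(z-r)^2}{\eta^2}\Big)^{n/2}\prod_i(s_i^2+\eta^2)^{1/2}.
\]
Since $(z-r)^2/\eta^2=4r^2\eps$, we get $Z|\det(r-A)|\le e^{3r^2\eps n}$. Consequently
\begin{equation}\label{low1}
\P(\det(r-A)<0)\ge e^{-3r^2\eps n}\,\E\big(-Z\det(r-A)\big).
\end{equation}

\textbf{Step 2 (The mean matrix).} Fix $x\in\mathcal U$ and put $a_j=x_j/\sqrt n$, $S=\sum_ja_j\xi_{1j}$ and $F_i(t)=\phi_\eps(t-zx_i)$. The rows of $A$ are independent and the determinant is affine in each of them. So
\[
\E\big(\phi_\eps(Ax-zx)\det(r-A)\big)=\det(r-\bar A)\prod_i\E F_i(S),\qquad \bar A_{ij}=\frac{\E(\xi_{1j}F_i(S))}{\sqrt n\,\E F_i(S)} .
\]
The errors below are uniform in $x\in\mathcal U$, $i$ and $j$. Since $|a_j|\le K/\sqrt n$, Lindeberg's theorem gives
\[
\E F_i(S)=\phi_s(zx_i)+o(1),\qquad \E F_i'(S)=\frac{zx_i}{s^2}\phi_s(zx_i)+o(1),
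\]
and $\phi_s(zx_i)$ is bounded away from zero. Expanding $F_i$ around $S-a_j\xi_{1j}$, we find
\[
\E(\xi_{1j}F_i(S))=a_j\E F_i'(S)+O\big(a_j^2+|a_j|\,\E(\xi^2\min(1,|a_j\xi|))\big)=a_j\E F_i'(S)+o(n^{-1/2}).
\]
Hence $\|\bar A-A_0\|_2\to0$, where $A_0=zxx^*/(ns^2)$. The only non zero eigenvalue of $A_0$ tends to $z/s^2>r$. Thus $(r-A_0)^{-1}$ has bounded norm and $\det(r-A_0)\le-cr^n$. The matrix $(r-A_0)^{-1}(r-\bar A)$ is within $o(1)$ of $\Id$ in operator norm, so its determinant is positive and at least $e^{-o(n)}$. We conclude that
\begin{equation}\label{low2}
\E\big(-Z\det(r-A)\big)\ge e^{-o(n)}\,r^n(2\pi s^2)^{-n/2}e^{-nz^2/2s^2}\,\mathrm{vol}(\mathcal U).
\end{equation}

\textbf{Step 3 (The volume).} The shell $\{n-1\le|x|^2\le n\}$ has volume $(2\pi e)^{n/2}e^{o(n)}$. A uniform point of the sphere of radius $\sqrt n$ can be written as $\sqrt n\,G/|G|$. Its coordinates are bounded by $K$ if $\max|G_i|\le K/2$ and $|G|\ge\sqrt n/2$. For $K$ large this has probability at least $\frac12\P(|G_1|\le K/2)^n$, by the law of large numbers. We insert this in (\ref{low2}) and use (\ref{low1}). Letting $n\to\infty$, then $K\to\infty$, then $\eps\to0$, we obtain the exponent $\log r-r^2/2+1/2=-I(r)$. $\square$

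\subsection{The upper bound}\label{upper}

From now on $\xi$ is sub-Gaussian and $r>1$ is fixed. Put $M=2I(r\vee2)+1$. By the standard net estimate \cite[Theorem 4.4.5]{Ve}, we can choose $L\ge2(r\vee2)$ such that
\begin{equation}\label{norm}
\P(\|A\|>L)\le e^{-Mn}.
\end{equation}
For $r\le2$, the number $L$ depends only on $\sigma$.

For $k\in\{1,2\}$ let $\mathcal T_k$ be the compact set of real $k\times k$ matrices $T$ with $\|T\|\le L$ whose eigenvalues have modulus at least $r$. Such matrices satisfy $\|T^{-1}\|\le L$. A \emph{frame of order $k$} is a pair $(U_0,T_0)\in\R^{n\times k}\times\mathcal T_k$ with $U_0^*U_0=n\,\Id$. It is \emph{invariant} if $AU_0=U_0T_0$.

Suppose $\|A\|\le L$. A real eigenvalue of modulus at least $r$ gives an invariant frame of order $1$. By the real Schur decomposition, two eigenvalues of modulus at least $r$, counted with multiplicity, give an invariant frame of order $2$. This includes the case of a non real eigenvalue.

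Let $\mathcal L_T$ be the linear map $U\mapsto AU-UT$ on $\R^{n\times k}$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{det}
For every $\delta>0$ there is $\eta>0$ such that, with probability at least $1-e^{-Mn}$,
\[
\det(\mathcal L_T^*\mathcal L_T+\eta^2)^{1/2}\le e^{\delta n}|\det T|^n\qquad\text{for all }T\in\mathcal T_k .
\]
\end{lemma}

For $U\in\R^{n\times k}$ with rows $u_1,\dots,u_n$ we set $S_U=n^{-1/2}\sum_j\xi_{1j}u_j$. The rows of $AU$ are independent copies of $S_U$. Given $h\in(0,1/10)$, we say that $(U,T)$ is \emph{$h$-close} to the frame $(U_0,T_0)$ if $T\in\mathcal T_k$, $\|T-T_0\|\le1/n$ and $\|U-U_0\|_2\le h\sqrt n$. In that case $\|U\|\le(1+h)\sqrt n$, and therefore
\begin{equation}\label{subg}
\E e^{\lambda\cdot S_U}\le e^{\sigma^2(1+h)^2|\lambda|^2/2},\qquad\lambda\in\R^k .
\end{equation}
Moreover $\|T_0\|_2^2\ge kr^2$ by Schur's inequality, so
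\begin{equation}\label{close}
\|UT-U_0T_0\|_2\le2Lh\sqrt n,\qquad \|UT\|_2^2\ge n(kr^2-Ch).
\end{equation}

\begin{proposition}\label{master}
Let $\psi:\R^k\to[0,\infty)$ be continuous, with $\psi(y)\le\theta_*|y|^2$ and $2\theta_*\sigma^2(1+h)^2<\alpha<1$. Let $\mathcal S_n$ be a deterministic set of frames of order $k$, and put
\[
\Phi_n=\sup\Big\{n\log\E e^{\psi(S_U)}-\sum_{i=1}^n\psi(u_iT)\Big\},
\]
the supremum being over the pairs $(U,T)$ which are $h$-close to a frame of $\mathcal S_n$.

\textbf{A.} The probability that some frame of $\mathcal S_n$ is invariant is at most $e^{-Mn}+e^{\Phi_n+o(n)}$.

\textbf{B.} Assume (\ref{split}). Let $B_i(U)$ be events determined by $(\chi_{ij})_{j\le n}$, measurable in $U$, with $\P(B_i(U))\le e^{-bn}$. Consider the event that there are an invariant frame $(U_0,T_0)\in\mathcal S_n$ and an index $i$ such that $B_i(U)$ occurs whenever $\|U-U_0\|_2\le h\sqrt n$. Its probability is at most $e^{-Mn}+e^{\Phi_n-(1-\alpha)bn+o(n)}$.
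\end{proposition}

\textbf{Proof.} Write $w=e^\psi$, $m_U=\E w(S_U)\ge1$ and $\mathcal B=\{U:\|U\|\le(1+h)\sqrt n\}$. Fix $\delta>0$ and take $\eta$ from Lemma \ref{det}. By (\ref{subg}) and uniform integrability, we can choose $\eps\le h\eta/2$ such that
\[
s^2:=\sigma^2(1+h)^2+\eps^2<\frac{\alpha}{2\theta_*},\qquad \E w(S_U+\eps G)\le m_U+\delta\quad\text{for all }n\text{ and }U\in\mathcal B .
\]
Let $\mathcal N\subset\mathcal T_k$ be a $1/n$-net of cardinality at most $Cn^4$.

\textbf{Step 1 (An invariant frame creates volume).} We work on the event of Lemma \ref{det}. Let $(U_0,T_0)\in\mathcal S_n$ be invariant and take $T\in\mathcal N$ within $1/n$ of $T_0$. Then $\mathcal L_T(U_0+Y)=\mathcal L_TY+R$ with $\|R\|_2^2\le k/n$. Averaging over $Y$ and $-Y$, and then decreasing the integrand, we get
\[
\int_{\|Y\|_2\le h\sqrt n}\phi_\eps(\mathcal L_T(U_0+Y))\,dY\ge e^{-\|R\|_2^2/2\eps^2}\int_{\|Y\|_2\le h\sqrt n}\phi_\eps(\mathcal L_TY)\,e^{-\eta^2\|Y\|_2^2/2\eps^2}\,dY .
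\]
The last integrand is $\det(\mathcal L_T^*\mathcal L_T+\eta^2)^{-1/2}$ times the density of a centered Gaussian vector $Y$ with $\E\|Y\|_2^2\le nk\eps^2/\eta^2\le h^2n/2$. By Markov's inequality the ball carries at least half of its mass. So the left hand side is at least $e^{-2\delta n}|\det T|^{-n}$. By the definition of $\Phi_n$, it follows that
\begin{equation}\label{up1}
1\le e^{2\delta n+\Phi_n}\sum_{T\in\mathcal N}|\det T|^n\int_{\mathcal B}\ \prod_{i=1}^n\frac{\phi_\eps((AU)_i-u_iT)\,w(u_iT)}{m_U}\,dU .
\end{equation}

\textbf{Step 2 (Decoupling).} Let $g_U(y)=\E\phi_\eps(S_U-y)$ be the density of $S_U+\eps G$. We use $-|t|^2/2\eps^2\le\lambda\cdot t+\eps^2|\lambda|^2/2$ with $t=S_U-y$ and $\lambda=y/s^2$. Together with (\ref{subg}) this gives
\[
g_U(y)\le\Gamma(y):=(2\pi\eps^2)^{-k/2}e^{-|y|^2/2s^2}.
\]
The functions $g_U$ are also uniformly Lipschitz. So they form a precompact family for the uniform norm, as $n$ and $U\in\mathcal B$ vary.

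Choose $\beta>0$ with $\int\min(\beta,\Gamma)w\le\delta$. Partition the family into $N_0$ Borel classes of diameter at most $\beta$, with $N_0$ independent of $n$. Let $H_l$ be the pointwise supremum of the $l$th class. If $g_U$ belongs to this class, then $0\le H_l-g_U\le\min(\beta,\Gamma)$, and hence $\int H_lw\le m_U+2\delta\le e^{2\delta}m_U$.

Now we take the expectation of a term of the sum in (\ref{up1}). The substitution $y_i=u_iT$ has Jacobian $|\det T|^n$, so
\[
|\det T|^n\int_{\mathcal B}\prod_{i}\frac{g_U(u_iT)w(u_iT)}{m_U}\,dU\le\sum_{l=1}^{N_0}\int\prod_i\frac{e^{2\delta}H_l(y_i)w(y_i)}{\int H_lw}\,dy=N_0e^{2\delta n}.
\]
Since $\delta$ is arbitrary, \textbf{A} follows.

\textbf{Step 3.} In case \textbf{B}, inequality (\ref{up1}) holds with the additional factor $\sum_i1_{B_i(U)}$ under the integral. In the expectation of the $i$th term, the function $g_U(y)$ of row $i$ is replaced by
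\[
\E\big(1_{B_i(U)}\phi_\eps(S_U-y)\big)\le\min(Ce^{-bn},\Gamma(y))\le Ce^{-(1-\alpha)bn}\Gamma(y)^\alpha,
\]
where $S_U$ is now built from row $i$. Since $\int\Gamma^\alpha w<\infty$, and the other rows are treated as in Step 2, we obtain \textbf{B}. $\square$

For $x\in\R^n$ we measure localization by
\[
\tau_K(x)=\frac1n\sum_jx_j^21_{\{|x_j|>K\}} .
\]
An \emph{outlier pair} is a pair $(z,x)\in\R\times\R^n$ with $Ax=zx$, $|x|^2=n$ and $r\le|z|\le L$. This is the same as an invariant frame of order $1$.

\begin{proposition}\label{rates}
\textbf{A.} There is $r_0=r_0(\sigma)>1$ with the following property. If $\sigma=1$ or $r\le r_0$, then for $k=1,2$ the probability that an invariant frame of order $k$ exists is at most $e^{-kI(r)n+o(n)}$.

\textbf{B.} Let $\sigma=1$ and $\delta>0$. There is $c>0$ such that, for all large $K$, the probability that some outlier pair has $\tau_K(x)>\delta$ is at most $e^{-(I(r)+c)n}$.
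\end{proposition}

\textbf{Proof.} Put $\theta=(1-r^{-2})/2$, so that $-\frac12\log(1-2\theta)-\theta r^2=-I(r)$. We will use the identity
\begin{equation}\label{lin}
\E e^{\theta|S_U|^2}=\E e^{\sqrt{2\theta}\,G\cdot S_U}.
\end{equation}

\textbf{Step 1 (Part A for $\sigma=1$).} Take $\psi(y)=\theta|y|^2$ and let $\mathcal S_n$ be the set of all frames. By (\ref{subg}) and (\ref{lin}), $\E e^{\psi(S_U)}\le(1-2\theta(1+h)^2)^{-k/2}$. With (\ref{close}) this gives
\begin{equation}\label{Phi}
\Phi_n\le n(-kI(r)+Ch).
\end{equation}
We apply Proposition \ref{master}\,\textbf{A} and let $h\to0$.

\textbf{Step 2 (Part B).} We now use weights of the form
\[
\psi(y)=\theta|y|^2+\theta_1(|y|-K)_+^2,\qquad 2(\theta+\theta_1)\sigma^2<1 .
\]
By (\ref{subg}), $\E e^{\psi(S_U)}\le\E e^{\theta|S_U|^2}+\omega_K$, where $\omega_K\to0$ as $K\to\infty$, uniformly in $n$, $U$ and small $h$. For a matrix $Y$ with rows $y_i$ put $N_K(Y)=\frac1n\sum_i(|y_i|-K)_+^2$. The function $(nN_K)^{1/2}$ is $1$-Lipschitz for $\|\cdot\|_2$.

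Let $\sigma=1$ and $k=1$, and fix an admissible $\theta_1>0$. Let $\mathcal S_n$ consist of the frames $(x,z)$ with $\tau_{2K}(x)>\delta$. Since $|z|\ge1$, they satisfy $N_K(zx)\ge\delta/4$. By (\ref{close}), $N_K(UT)\ge\delta/8$ for all $h$-close pairs, if $h$ is small in terms of $\delta$ and $L$. Thus
\[
\Phi_n\le n(-I(r)+Ch+\omega_K-\theta_1\delta/8).
\]
Taking $h$ small and $K$ large proves \textbf{B}, because $\tau_K$ is non increasing in $K$.

\textbf{Step 3 (Part A for $\sigma>1$).} Take the weight of Step 2 with $\theta_1=1/(8\sigma^2)$. Define $r_0\le2$ by the requirement $\theta\le1/(128\sigma^4L^2)$. Let $(U,T)$ be $h$-close to a frame, and put $\varrho=\frac1n\sum_j|u_j|^21_{\{|u_j|>2KL\}}$. Then $\varrho\le3$. Since $|u_j|\le L|u_jT|$, we also have $\varrho\le4L^2N_K(UT)$.

We have $\Lambda(t)\le(1+h)t^2/2$ for $t$ near $0$. Separating the indices with $|u_j|>2KL$ from the others, we get, for $|\lambda|\le c(h,K)\sqrt n$,
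\[
\log\E e^{\lambda\cdot S_U}\le\frac{|\lambda|^2}2\big((1+h)^3+\sigma^2\varrho\big).
\]
By (\ref{subg}), larger values of $\lambda=\sqrt{2\theta}\,G$ contribute $o(1)$ to (\ref{lin}). Since $2\theta((1+h)^3+\sigma^2\varrho)\le1/2$, it follows that
\[
\log\E e^{\theta|S_U|^2}\le-\frac k2\log(1-2\theta)+Ch+4\theta\sigma^2\varrho+o(1).
\]
By the choice of $r_0$, $4\theta\sigma^2\varrho\le\theta_1N_K(UT)$. This term is therefore cancelled by the second part of $\sum_i\psi(u_iT)$, and $\Phi_n\le n(-kI(r)+Ch+\omega_K+o(1))$. We let $K\to\infty$ and $h\to0$. $\square$

\subsection{Proof of Theorem \ref{LOG}\,B and C}

If $\rho(A)\ge r$ and $\|A\|\le L$, there is an invariant frame of order $1$ or $2$. So (\ref{norm}), Proposition \ref{rates}\,\textbf{A} and Theorem \ref{LOG}\,\textbf{A} give (\ref{ldp}) when $\sigma=1$ or $r\le r_0$.

It remains to treat large $r$ when $\sigma>1$. As in the symmetric case \cite{AGH}, we tilt a small block. Choose $t$ with $\Lambda(t)>t^2/2$, and let $m=\Lambda'(t)\ne0$. The law $e^{t\xi-\Lambda(t)}d\P$ has mean $m$, and its relative entropy is
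\[
H=tm-\Lambda(t)<tm-t^2/2\le m^2/2 .
\]
Given $R>0$, let $\widetilde\P$ be obtained by giving this law to the entries of a principal block of size $\ell=\lfloor R\sqrt n/|m|\rfloor$. Under $\widetilde\P$, the mean of $A$ is symmetric of rank one, with an eigenvalue of modulus $R+o(1)$. The centered part has independent, uniformly sub-Gaussian entries. So its norm is at most a constant $L_0$, independent of $R$, with probability tending to one.

If $R>2L_0+1$, the Bauer-Fike theorem and the continuity of the spectrum give $\widetilde\P(\rho(A)\ge R-L_0-1)\to1$. The relative entropy of $\widetilde\P$ with respect to $\P$ is $\ell^2H$. The entropy inequality then yields
\[
\liminf_n\frac1n\log\P(\rho(A)\ge R-L_0-1)\ge-\frac{H}{m^2}R^2 .
\]
Since $H/m^2<1/2$, the right hand side exceeds $-I(R-L_0-1)$ for all large $R$. $\square$

\section{The Dirac kernel and exact asymptotics}\label{singular}

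In this section $\sigma=1$ and the entries are given by (\ref{split}). The numbers $r$ and $L$ are those of Section \ref{upper}. For $\delta>0$, let $K(\delta)\ge1$ be so large that Proposition \ref{rates}\,\textbf{B} applies and $\E(G_1^21_{\{|G_1|>K(\delta)\}})<\delta$. For a unit vector $v$ we always write $x=\sqrt n\,v$.

\subsection{Regular rows}

Let $K_0=K(1/2)$ and $c_1=\mathfrak p/(64K_0^2)$. Fix an even $1$-Lipschitz function $\omega:\R\to[0,1/4]$ which equals $1/4$ on $[1/2,K_0]$ and vanishes unless $1/4<|t|<K_0+1$. We say that row $i$ is \emph{regular for $x$} if
\[
\sum_j\chi_{ij}\,\omega(x_j)\ge c_1n .
\]
In that case at least $4c_1n$ indices $j$ satisfy $\chi_{ij}=1$ and $1/4<|x_j|<K_0+1$. These entries provide the smooth noise.

\begin{lemma}\label{regular}
\textbf{A.} If $|x|^2=n$ and $\tau_{K_0}(x)\le1/2$, a given row is regular for $x$ with probability at least $1-e^{-c_1^2n}$.

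\textbf{B.} There is $c>0$ such that, with probability at least $1-e^{-(I(r)+c)n}$, all rows are regular for every outlier pair $(z,x)$ with $\tau_{K_0}(x)\le1/2$.
\end{lemma}

\textbf{Proof.} For $x$ as in \textbf{A}, the coordinates with $1/2\le|x_j|\le K_0$ contribute at least $n/4$ to $|x|^2$. So there are at least $n/(4K_0^2)$ of them, and $\mathfrak p\sum_j\omega(x_j)\ge4c_1n$. If $|u-x|\le h\sqrt n$ with $h\le c_1$, then $\sum_j|\omega(u_j)-\omega(x_j)|\le c_1n$. Hence $\mathfrak p\sum_j\omega(u_j)\ge3c_1n$.

For $u$ satisfying the last inequality, let $B_i(u)=\{\sum_j\chi_{ij}\omega(u_j)\le2c_1n\}$. For other $u$, let $B_i(u)$ be empty. Hoeffding's inequality gives $\P(B_i(u))\le e^{-c_1^2n}$. If row $i$ is not regular for $x$, then $B_i(u)$ occurs for all $u$ with $|u-x|\le h\sqrt n$. Taking $u=x$ proves \textbf{A}. For \textbf{B}, we use Proposition \ref{master}\,\textbf{B} with $\psi(y)=\theta y^2$, $\alpha=\theta+1/2$ and $h$ small, together with (\ref{Phi}). $\square$

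\subsection{A local Edgeworth expansion with relative error}

Fix a unit vector $v$ with $\tau_{K_0}(x)\le1/2$. Let $X=(\xi_{11},\dots,\xi_{1n})$, $S=X\cdot v$ and $\Pi=\Id-vv^*$, and let $\mathcal G$ be the event that the first row is regular for $x$. We will see that there are continuous functions $p_v:\R\to[0,\infty)$ and $m_v:\R\to\R^n$ such that
\[
\P(\mathcal G,\,S\in dy)=p_v(y)\,dy,\qquad \E(\Pi X;\,\mathcal G,\,S\in dy)=m_v(y)\,dy .
\]
We put
\[
a_v(y)=\frac{p_v(y)}{\phi(y)},\qquad b_v(y)=\frac{m_v(y)}{\sqrt n\,\phi(y)},\qquad \gamma=\Big(\sum_jv_j^4\Big)^{1/4}\ge n^{-1/4}.
\]
The next lemma plays the role of the expansion in \cite{BCP}. We need errors relative to $\phi(y)$, for $y$ up to order $\sqrt n$ and for unbounded weights $x_j$. We therefore give a direct proof, using the splitting on the Fourier side. Let $H_4(y)=y^4-6y^2+3$.

\begin{lemma}\label{edge}
There is $C$, depending only on $L$, $K_0$ and the laws in (\ref{split}), such that for $|y|\le L\sqrt n$
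\begin{gather}
a_v(y)+|b_v(y)|\le C,\label{E1}\\
\Big|a_v(y)-1-\frac{\kappa\gamma^4}{24}H_4(y)\Big|+|b_v(y)|\le C\gamma^5(1+|y|)^5.\label{E2}
\end{gather}
\end{lemma}

\textbf{Proof. Step 1 (Smoothing).} There is $c>0$ such that, for $|s|\le L(K_0+1)$ and $t\in\R$,
\[
|\E e^{(s+it)V_{11}}|\le(1+ct^2)^{-1/2}\,\E e^{sV_{11}} .
\]
For large $t$ this follows by integration by parts against the density of $V_{11}$. For small $t$ it follows from the positivity of the tilted variance. In between it follows by compactness, since the ratio of the two expectations has modulus strictly less than one for $t\ne0$.

Let $\zeta=y+it$ and let $\E'$ be the expectation given all the $\chi$'s and $W$'s. On $\mathcal G$, and for each $j$, at least $2c_1n$ indices $l\ne j$ satisfy $\chi_{1l}=1$, $|yv_l|\le L(K_0+1)$ and $v_l^2\ge1/(16n)$. So, on $\mathcal G$,
\begin{equation}\label{decay}
|\E'e^{\zeta S}|\le B(t)\,\E'e^{yS},\qquad|\E'(X_je^{\zeta S})|\le B(t)\,\E'(|X_j|e^{yS}),\qquad B(t)=\Big(1+\frac{ct^2}n\Big)^{-c_1n}.
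\end{equation}
By Bernoulli's inequality, $B(t)\le C(1+t^2)^{-4}$. In particular $p_v$ and $m_v$ exist, and they are the averages of the corresponding continuous conditional densities. Fourier inversion gives
\begin{equation}\label{inv}
\big(a_v(y),b_v(y)\big)=\frac1{\sqrt{2\pi}}\int_\R e^{-y^2/2-ity}\,\E\Big(1_{\mathcal G}\,e^{\zeta S}\Big(1,\frac{\Pi X}{\sqrt n}\Big)\Big)\,dt .
\end{equation}

Since $\sigma=1$, we have $\E e^{yS}\le e^{y^2/2}$. The inequality $|\xi|\le(e^{h\xi}+e^{-h\xi})/h$ with $h=1/(1+|s|)$ gives $\E(|\xi|e^{s\xi})\le C(1+|s|)e^{s^2/2}$. Thus $\E(|X_j|e^{yS})\le C(1+|yv_j|)e^{y^2/2}$, and $\sum_j(1+|yv_j|)^2\le Cn$. So the integrand in (\ref{inv}) has norm at most $CB(t)$. This proves (\ref{E1}).

\textbf{Step 2 (Expansion).} Since $\E\xi^3=0$, there is $c_0>0$ such that, for complex $|s|\le2c_0$,
\[
\Lambda(s)=\frac{s^2}2+\frac{\kappa s^4}{24}+O(|s|^5),\qquad\Lambda'(s)=s+O(|s|^3).
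\]
If $\gamma(1+|y|)\ge c_0$, then (\ref{E2}) follows from (\ref{E1}). So we assume that $\gamma(1+|y|)<c_0$.

The range $|t|>c_0/\gamma$ contributes at most $C\gamma^5\int|t|^5B(t)dt\le C\gamma^5$ to (\ref{inv}). In the remaining range we may remove $1_{\mathcal G}$. Indeed $|y|,|t|\le c_0n^{1/4}$ there, so by Lemma \ref{regular}\,\textbf{A} and H\"older's inequality the error is at most $Cn^{1/4}e^{-c_1^2n/2+2y^2}\le\gamma^5$.

For $|t|\le c_0/\gamma$ we have $|\zeta v_j|\le\gamma|\zeta|\le2c_0$. Using $\sum_j|v_j|^l\le\gamma^l$ for $l\ge4$, and $\Pi v=0$, we obtain
\begin{align*}
\E e^{\zeta S}&=e^{\zeta^2/2}\Big(1+\frac{\kappa\gamma^4\zeta^4}{24}+O(\gamma^5|\zeta|^5)\Big),\\
|\E(\Pi X\,e^{\zeta S})|&=|\E e^{\zeta S}|\,\big|\Pi\big(\Lambda'(\zeta v_j)-\zeta v_j\big)_{j\le n}\big|\le C|e^{\zeta^2/2}|\,\gamma^3|\zeta|^3 .
\end{align*}
Finally $e^{-y^2/2-ity+\zeta^2/2}=e^{-t^2/2}$, $\int(y+it)^4\phi(t)dt=H_4(y)$ and $n^{-1/2}\le\gamma^2$. Extending the Gaussian integrals to $\R$ costs $O(\gamma^5)$, and (\ref{E2}) follows. $\square$

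\subsection{The signed Kac-Rice formula}

By Lemma \ref{edge}, there is $C_1$ such that, for $z\in[r,L]$ and every $i$,
\begin{equation}\label{dom}
a_v(zx_i)+|b_v(zx_i)|\le\exp\big(C_1\min(1,\gamma^4(1+x_i^4))\big).
\end{equation}
We take the same $C_1$ for $\xi$ and for $-\xi$. We then choose, in this order,
\[
\delta_1=\frac1{600C_1},\qquad K_1=K(\delta_1),\qquad\delta_2=\frac1{300C_1(1+K_1^4)},\qquad K_2=K(\delta_2),
\]
and we let $\mathcal V$ be the set of unit vectors $v$ with
\[
\tau_{K_0}(x)\le1/2,\qquad\tau_{K_1}(x)\le\delta_1,\qquad\tau_{K_2}(x)\le\delta_2 .
\]

If $Av=zv$ and $|v|=1$, a basis adapted to $\R v\oplus v^\perp$ shows that
\begin{equation}\label{J}
J(z,v):=z^{n-1}\det\Big(\Id-\frac{A\Pi}z\Big)=\prod_\lambda(z-\lambda),
\end{equation}
where $\lambda$ runs over the other $n-1$ eigenvalues of $A$. In the same basis one sees that $|J|$ is the Jacobian at $(z,v)$ of the map $(z,v)\mapsto zv-Av$ from $\R\times S^{n-1}$ to $\R^n$. Define
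\[
\mathcal Z(A)=\frac12\sum_{(z,v)}\mathrm{sign}\,J(z,v),
\]
with $\mathrm{sign}\,0=0$. The sum is over the pairs with $Av=zv$, $z\in[r,L]$ and $v\in\mathcal V$ for which all rows are regular for $x$. Only simple eigenvalues contribute, so $|\mathcal Z(A)|\le n$.

Let $e_1,\dots,e_n$ be the canonical basis, and let $D(z,v)$ be the determinant of the deterministic matrix whose $i$th row is
\[
a_v(zx_i)\,e_i-z^{-1}b_v(zx_i).
\]
We write $\langle\cdot\rangle$ for the average over $v$ uniform on $S^{n-1}$, and $f_n$ for the density of $|G|/\sqrt n$ with $G\in\R^n$.

\begin{lemma}\label{KR}
One has $\displaystyle\E\mathcal Z(A)=\frac12\int_r^Lf_n(z)\,\langle1_{\mathcal V}D(z,\cdot)\rangle\,dz$.
\end{lemma}

\textbf{Proof.} Condition on the $\chi$'s and the $W$'s. Then $A$ is an affine function of the vector $V=(V_{ij})$, which has a smooth density with compact support. If all rows are regular for $x$, the affine map $V\mapsto zv-Av$ is onto $\R^n$, and this is an open condition in $(z,v)$. Over this open set, $\{(V,z,v):Av=zv\}$ is a smooth manifold.

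We apply the area formula to its projection on $V$ and the coarea formula to its projection on $(z,v)$. This gives the Kac-Rice identity
\[
2\,\E'\mathcal Z(A)=\int_r^L\!dz\int_{\mathcal V}dv\ 1_{\{\text{all rows are regular for }x\}}\ \E'\big(J(z,v)\,\delta_0(Av-zv)\big).
\]
Here $dv$ is the surface measure. The last expectation is the integral over the affine fibre $\{V:Av=zv\}$, that is, the value at $0$ of the continuous version of the weighted density. The same identity with $|J|$ in place of $J$ has left hand side at most $2n$. So Fubini's theorem allows us to average over the $\chi$'s and the $W$'s.

Now $\delta_0(Av-zv)=n^{n/2}\prod_i\delta_0(\sum_j\xi_{ij}v_j-zx_i)$, and the rows are independent. The $i$th row of $\Id-A\Pi/z$ is an affine function of the $i$th row of $A$. By multilinearity, the averaged integrand is $z^{n-1}n^{n/2}$ times the determinant with rows $p_v(zx_i)e_i-m_v(zx_i)/(z\sqrt n)$. It therefore equals
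\[
z^{n-1}\Big(\frac n{2\pi}\Big)^{n/2}e^{-nz^2/2}\,D(z,v).
\]
The factor in front of $D$, multiplied by the area of $S^{n-1}$, is $f_n(z)$. $\square$

\begin{lemma}\label{average}
Uniformly in $z\in[r,L]$, $\ \langle1_{\mathcal V}D(z,\cdot)\rangle\to\exp\big(\frac38\kappa(z^2-1)^2\big)$.
\end{lemma}

\textbf{Proof.} We represent $x$ as $\sqrt n\,G/|G|$. Recall that $x$ is independent of $|G|$.

\textbf{Step 1 (Convergence in probability).} With probability tending to one, $v\in\mathcal V$ and $\max|x_i|\le\log n$. Moreover, in probability and uniformly in $z$,
\[
n\gamma^4\to3,\qquad\frac1n\sum_iH_4(zx_i)\to3(z^2-1)^2,\qquad\gamma^5\sum_i(1+|zx_i|)^5\to0 .
\]
Write $a_i=a_v(zx_i)$ and $b_i=b_v(zx_i)$. By (\ref{E2}), $\sum_i(a_i-1)\to\frac38\kappa(z^2-1)^2$, while $\sum_i(a_i-1)^2\to0$ and $\sum_i|b_i|\to0$. Multilinearity and Hadamard's inequality give
\[
\Big|D-\prod_ia_i\Big|\le\prod_i(a_i+|b_i|)-\prod_ia_i\to0 .
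\]
So $1_{\mathcal V}D$ converges in probability to the stated limit, uniformly in $z$. It remains to bound it in $L^2$.

\textbf{Step 2 (Domination).} Let $\mathcal J=\{i:|x_i|>n^{1/20}\}$ and
\[
\Theta=\sum_{i\in\mathcal J}x_i^2,\qquad Q=\frac1n\sum_{i\notin\mathcal J}x_i^4\le n^{1/10}.
\]
Then $\gamma^4\le Q/n+(\Theta/n)^2$, and $\Theta/n\le\delta_2$ on $\mathcal V$. Hence
\[
\sum_i\min(1,\gamma^4(1+x_i^4))\le|\mathcal J|+Q(1+Q)+\sum_i\min\Big(1,\frac{\Theta^2}{n^2}(1+x_i^4)\Big).
\]
We have $|\mathcal J|\le n^{-1/10}\Theta$. In the last sum, the indices with $|x_i|\le K_1$ contribute at most $\delta_2(1+K_1^4)\Theta$. For the others we use $\min(1,s)\le\sqrt s$, and they contribute at most $\sqrt2\,\delta_1\Theta$. By Hadamard's inequality, (\ref{dom}) and the choice of $\delta_1$ and $\delta_2$,
\[
1_{\mathcal V}|D|\le\exp\big(C_1Q(1+Q)+\Theta/100\big).
\]

The event $\{|G|\ge\sqrt n/2\}$ is independent of $x$ and has probability at least $1/2$. On it $|x_i|\le2|G_i|$ for all $i$. Consequently
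\[
\langle e^{\Theta/25}\rangle\le2\Big(1+\E\big(e^{4G_1^2/25}1_{\{|G_1|>n^{1/20}/2\}}\big)\Big)^n\le3 .
\]
On the same event $Q\le\frac1n\sum_i\min(16G_i^4,n^{1/5})$. By Hoeffding's inequality, $Q>49$ has probability at most $2e^{-2n^{3/5}}$. Since $Q(1+Q)\le2n^{1/5}$, the average $\langle e^{4C_1Q(1+Q)}\rangle$ is bounded. The Cauchy-Schwarz inequality now bounds $\langle1_{\mathcal V}D^2\rangle$, uniformly in $n$ and $z$. $\square$

\subsection{Proof of Theorem \ref{EXACT}}

Let $\mathcal E$ be the event that at least one of the following occurs:
\begin{itemize}
\item $\|A\|>L$;
\item $A$ has two eigenvalues of modulus at least $r$, counted with multiplicity;
\item some outlier pair $(z,x)$ has $v\notin\mathcal V$, or has a row which is not regular for $x$.
\end{itemize}
By (\ref{norm}), Proposition \ref{rates} and Lemma \ref{regular}\,\textbf{B}, $\P(\mathcal E)\le e^{-(I(r)+c)n}$ for some $c>0$.

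Outside $\mathcal E$, if $\rho(A)\ge r$ then there is exactly one eigenvalue $z$ of modulus at least $r$, and it is real. If $z>0$, the product (\ref{J}) is positive. So, outside $\mathcal E$, $\mathcal Z(A)$ is the indicator that $A$ has an eigenvalue in $[r,\infty)$, and $\mathcal Z(-A)$ is the indicator that it has one in $(-\infty,-r]$. Since $|\mathcal Z|\le n$,
\begin{equation}\label{final}
\P(\rho(A)\ge r)=\E\mathcal Z(A)+\E\mathcal Z(-A)+O\big(ne^{-(I(r)+c)n}\big).
\end{equation}

The variable $-\xi$ satisfies the same hypotheses as $\xi$, with the same $\kappa$ and the same $\chi$'s. The measure $f_n(z)dz$, restricted to $[r,\infty)$ and normalized, converges to the Dirac mass at $r$. So Lemmas \ref{KR} and \ref{average} give
\[
\E\mathcal Z(\pm A)\sim\frac12\exp\Big(\frac38\kappa(r^2-1)^2\Big)\,\P(|G|^2\ge nr^2).
\]
By Stirling's formula, $\P(|G|^2\ge nr^2)\sim e^{-nI(r)}/((r^2-1)\sqrt{\pi n})$. Inserting this in (\ref{final}) proves (\ref{exact}). The conditional statements follow because $n\P(\mathcal E)=o(\P(\rho(A)\ge r))$ and $\E\mathcal Z(A)\sim\E\mathcal Z(-A)$. $\square$

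\appendix
\section{The regularized determinant}\label{app}

We prove Lemma \ref{det}. Let $f(s)=\frac12\log(s^2+\eta^2)$ and $F_n(T)=\frac1n\sum_jf(s_j)$, where the $s_j$ are the $nk$ singular values of $\mathcal L_T=A\otimes\Id-\Id\otimes T^*$. We have to show that $F_n(T)\le\log|\det T|+\delta$. The function $F_n$ is $(k/\eta)$-Lipschitz in $T$, for all $n$ and $A$. So, once $\eta$ is chosen, it suffices to consider finitely many $T$, with $\delta/2$ in place of $\delta$.

\textbf{Step 1 (The typical value).} We use three classical facts.
\begin{itemize}
\item If $\xi$ has all moments, the normalized trace of any word in $A$ and $A^*$ converges in probability to the trace $\mathrm{tr}$ of the same word in a circular operator $\mathbf c$ (see \cite{BC}).
\item The operator $\mathbf c$ has spectral radius $1$, and $\mathrm{tr}(\mathbf c^m)=0$ for $m\ge1$ (see \cite{HL}).
\item In a finite von Neumann algebra with trace $\tau$, one has $\tau(\log|ab|)=\tau(\log|a|)+\tau(\log|b|)$ for invertible $a,b$, and $\tau(\log|e^a|)=\mathrm{Re}\,\tau(a)$ (see \cite{FK}).
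\end{itemize}
Let $\tau=\mathrm{tr}\otimes\mathrm{Tr}$ and
\[
\ell_T=\mathbf c\otimes\Id-1\otimes T^*=-(1\otimes T^*)\big(1-\mathbf c\otimes(T^*)^{-1}\big).
\]
The operator $\mathbf c\otimes(T^*)^{-1}$ has spectral radius at most $1/r<1$. So $\ell_T$ is invertible, and $\|\ell_T^{-1}\|\le C$ on the compact set $\mathcal T_k$. The series for the logarithm of the last factor converges in norm and has trace zero. Thus $\tau(\log|\ell_T|)=\log|\det T|$. By the first fact, in probability,
\[
F_n(T)\to\tau(f(|\ell_T|))\le\log|\det T|+C\eta^2 .
\]
We choose $\eta$ such that $C\eta^2\le\delta/4$.

\textbf{Step 2 (Concentration).} We follow Guionnet and Zeitouni \cite{GZ}. Since $f''$ is even and integrable, $f$ is the difference of two even, convex, Lipschitz functions. So $F_n(T)$ is the difference of two convex functions of $(\xi_{ij})\in\R^{n^2}$. By the Hoffman-Wielandt inequality, each of them is $(C/n)$-Lipschitz.

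Let $\xi'_{ij}=\xi_{ij}1_{\{|\xi_{ij}|\le n^{1/4}\}}$. For small $c>0$ we have $\E e^{c(\xi_{11}-\xi'_{11})^2}\to1$. Hence, for every $\beta>0$,
\[
\P\Big(\sum_{i,j}(\xi_{ij}-\xi'_{ij})^2>\beta n^2\Big)\le e^{-c\beta n^2/2}.
\]
Outside this event, the truncation changes $F_n(T)$ by at most $C\sqrt\beta$.

Talagrand's inequality \cite{Ta} states that a convex $1$-Lipschitz function of independent variables with values in $[-b,b]$ deviates from its median by more than $t$ with probability at most $4e^{-t^2/16b^2}$. We apply it to the two convex functions of $(\xi'_{ij})$, with $b=n^{1/4}$. It follows that there are numbers $\mu_n$ such that, for every $t>0$,
\[
\P(|F_n(T)-\mu_n|>t)\le e^{-c(t)n^{3/2}} .
\]
By Step 1, $\mu_n\to\tau(f(|\ell_T|))$. We take $t=\delta/8$ and sum over the finitely many $T$. $\square$

\end{document}
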